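\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\AsCo}{\mathcal{AC}}
\newcommand{\Mon}{\tilde{\mathcal{N}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Assoc}{Assoc}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Associators and Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fernandes and Michiels which identifies the associators of a shrunk local Lie groupoid with monodromy elements of its Lie algebroid $A$. First, we integrate an $A$-homotopy on the small cells of a grid. Next, we read off one word along a path that snakes through the grid. Last, we bracket this word in two ways and recover the two ends of the homotopy. These three steps work in every local Lie groupoid.
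\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lie algebroid $A$ always comes from a local Lie groupoid $G$, but it need not come from a global one. The obstruction can be seen on either side. On the side of $A$, Crainic and Fernandes \cite{CF} located it in the monodromy groups $\Mon_x(A)$, which are subgroups of the 1-connected Lie groups $\G(\g_x)$ integrating the isotropy Lie algebras. On the side of $G$, it goes back to Mal'cev \cite{Malcev} (see also Olver \cite{Olver}) that what prevents a local group from being enlarged is that a long product may depend on its bracketing. An arrow $g$ is called an \emph{associator} at $x$ if some product equals $g$ for one bracketing and equals the unit $1_x$ for another.

Fernandes and Michiels showed that the two obstructions agree once $G$ is small enough, in a sense that they call \emph{shrunk}. Part of this condition is that a natural map from the isotropy $G_x$ to $\G(\g_x)$ be injective, and their main theorem reads:

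\begin{theorem}[{\cite[Theorem 6.19]{FM}}]
\label{thm:main}
Let $G$ be a shrunk local Lie groupoid over $M$, let $A$ be its Lie algebroid, and let $x\in M$. If $G_x$ is identified with its image in $\G(\g_x)$, then
\[ \Assoc_x(G)=\Mon_x(A)\cap G_x. \]
\end{theorem}

The inclusion $\subset$ follows quickly from the definitions, and the difficulty is to realize a monodromy element by a word with two bracketings. In \cite{FM} this is done by triangulating a sphere in $M$ and lifting its edges to $G$. The lifts do not close up around the faces. The errors are carried to the base point along an ordered system of ``laces'', and their product is compared with the monodromy by means of simplicial maps into the nerve of $G$. This gives a chain of contractions and expansions of words, and a further argument turns the chain into a single word. See also the thesis \cite{Michiels} and the survey \cite{FZ}, and see \cite{TZ} for recent work with associators. We do not know of a different proof.

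Our aim is to replace all of this by the following statement, in which nothing is assumed about $G$.

\begin{theorem}
\label{thm:intro}
Let $\gamma_0$ and $\gamma_1$ be paths in a local Lie groupoid which start at a unit and integrate $A$-homotopic $A$-paths. Then there is a word which evaluates to $\gamma_0(1)$ for one bracketing and to $\gamma_1(1)$ for another.
\end{theorem}

A monodromy element is represented by an $A$-path that is $A$-homotopic to zero, so this gives the difficult inclusion at once. The proof rests on two observations. First, if we subdivide the $A$-homotopy itself, rather than the sphere below it, then small cells close up exactly and there are no errors to collect. Second, let $r_0,\dots,r_n$ be the rows of the resulting grid, with $n$ even, and run through them in alternating directions. Neighboring rows cancel, and they can be paired off in two ways. Schematically:
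\[ r_n\,(r_{n-1}^{-1}r_{n-2})\cdots(r_1^{-1}r_0)
\qquad\text{or}\qquad
(r_nr_{n-1}^{-1})\cdots(r_2r_1^{-1})\,r_0. \]
The first bracketing leaves the top row and the second leaves the bottom row.

Several ingredients are borrowed. The integration on small cells is a case of the local form of Lie's Second Theorem \cite{CMS}, and we prove it by the usual method of the graph (cf.\ \cite{MX}). Subdividing homotopies is the classical route to van Kampen's theorem and to Pradines' monodromy principle \cite{BM}. Deleting points from chains is the basic move of discrete homotopy theory \cite{BP}. Words that go out and come back already appear in \cite{FM}, and pairing off an alternating product in two ways is the pattern of the Eilenberg swindle. Our proof of the easy inclusion is essentially the one in \cite{FM}. What we add is the use of the snake to obtain both bracketings from one word. From \cite{FM} we use only definitions, and from \cite{CF} only the standard facts stated in Section~\ref{ss:paths}.

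\medskip

The plan is the following. Section~\ref{sec:prelim} fixes the language. Theorem~\ref{thm:intro} is proved in Section~\ref{sec:snake}. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and, as a by-product, identify the associative completion of a shrunk local Lie groupoid.

\medskip

{\bf Notations and Conventions.}
We write $I=[0,1]$, and maps are smooth. A product $gh$ requires $s(g)=t(h)$, so words are read from the right. The base and the source fibers of a local Lie groupoid are Hausdorff, while its space of arrows need not be.

\section{Local Lie groupoids and $A$-paths}
\label{sec:prelim}

In this section we collect the definitions and the elementary formulas used later.

\subsection{Words and associators}

Following \cite{FM}, a \emph{local Lie groupoid} $G$ over $M$ has source and target submersions $s,t:G\to M$, units $1_x$, an inversion defined near the units, and a multiplication. The multiplication is defined on an open subset $\U$ of $\{(g,h):s(g)=t(h)\}$ which contains all the pairs in which one entry is a unit. The usual rules for sources, targets, units and inverses hold. The identity $(gh)k=g(hk)$ holds near every triple in which two entries are units. We put $G_x=s^{-1}(x)\cap t^{-1}(x)$.

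A \emph{word} is a sequence of arrows $(g_k,\dots,g_1)$, $k\geq1$, with $s(g_{i+1})=t(g_i)$. A \emph{contraction} replaces two adjacent letters that form a pair in $\U$ by their product. We say that $w$ \emph{contracts to} $w'$ if finitely many contractions lead from $w$ to $w'$.

\begin{definition}
The set $\Assoc_x(G)$ of \emph{associators} at $x$ consists of the $g\in G_x$ such that some word contracts both to $(g)$ and to $(1_x)$.
\end{definition}

\subsection{Right-invariant vector fields}

The Lie algebroid of $G$ is $A=\Ker\d s|_M$, with anchor $\rho=\d t|_A$. Right translation $R_g$ is defined near $1_{t(g)}$ in $s^{-1}(t(g))$, so each section $\alpha$ of $A$ gives a vector field $\widetilde\alpha_g=\d R_g(\alpha_{t(g)})$ tangent to the source fibers. The bracket of $A$ is $[\alpha,\beta]=[\widetilde\alpha,\widetilde\beta]|_M$. Differentiating $(lk)g=l(kg)$ with respect to $l$ at the unit, we find that
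\begin{equation}
\label{eq:right}
\d R_g\circ\d R_k=\d R_{kg}\quad\text{on } A_{t(k)}
\end{equation}
for all $(k,g)$ in a neighborhood of the set of pairs $(1_{t(g)},g)$ in $\U$. Thus, near $1_{t(g)}$, the map $R_g$ relates each $\widetilde\alpha$ to itself. It then relates $[\widetilde\alpha,\widetilde\beta]$ to itself, and evaluating at $1_{t(g)}$ gives
\begin{equation}
\label{eq:bracket}
[\widetilde\alpha,\widetilde\beta]=\widetilde{[\alpha,\beta]}\quad\text{on all of } G.
\end{equation}

\subsection{$A$-paths and monodromy groups}
\label{ss:paths}

An \emph{$A$-path} is a path $a:I\to A$ whose base path $c$ satisfies $\rho(a)=\dot c$. A bundle map $h=a\,\d\tau+b\,\d\eps:T(I^2)\to A$ covering $\phi:I^2\to M$ is a Lie algebroid morphism if $\rho\circ h=\d\phi$ and, writing $a=\sum a^ke_k$ and $b=\sum b^ke_k$ in a local frame of $A$,
\begin{equation}
\label{eq:flat}
\sum_k(\partial_\tau b^k-\partial_\eps a^k)\,e_k+\sum_{k,l}a^kb^l\,[e_k,e_l]=0\quad\text{at }\phi(\tau,\eps).
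\end{equation}
It is an \emph{$A$-homotopy} from $a_0=a(\cdot,0)$ to $a_1=a(\cdot,1)$ if, in addition, $b=0$ on the vertical sides $\tau=0$ and $\tau=1$.

We need two facts from \cite[Sections 1--3]{CF}.
\begin{itemize}
\item The $A$-homotopy classes of $A$-paths form a groupoid $\G(A)$ under concatenation. Reparameterizing a path does not change its class, and smooth paths and smooth homotopies suffice to define $\G(A)$.
\item Let $\g_x=\Ker\rho_x$ and let $L$ be the leaf through $x$. The \emph{monodromy group} $\Mon_x(A)$, which is the image of the monodromy map $\pi_2(L,x)\to\G(\g_x)$, equals the kernel of the natural map $\G(\g_x)\to\G(A)$. In other words, it consists of the classes of those paths in $\g_x$ that are $A$-homotopic to the zero path $0_x$.
\end{itemize}

\begin{definition}
Let $a$ be an $A$-path with base path $c$. A path $\gamma:[\sigma,\sigma']\to G$ \emph{integrates} $a$ on $[\sigma,\sigma']\subset I$ if
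\[ \gamma(\sigma)=1_{c(\sigma)},\qquad t\circ\gamma=c,\qquad \dot\gamma=\d R_{\gamma}(a). \]
We say that $a$ \emph{spells} the word $(g_k,\dots,g_1)$ if there is a partition $0=\sigma_0<\dots<\sigma_k=1$ such that, on each $[\sigma_{i-1},\sigma_i]$, it is integrated by a path ending at $g_i$.
\end{definition}

\section{Homotopies and bracketings}
\label{sec:snake}

In this section $G$ is an arbitrary local Lie groupoid. We prove the following result, of which Theorem~\ref{thm:intro} is the case of one-letter words.

\begin{theorem}
\label{thm:snake}
If $A$-homotopic $A$-paths $a_0$ and $a_1$ spell words $w_0$ and $w_1$, then there is a word that contracts both to $w_0$ and to $w_1$.
\end{theorem}

Fix an $A$-homotopy $h$ from $a_0$ to $a_1$. Choose $f:\R\to I$ equal to $0$ on $(-\infty,0]$, equal to $1$ on $[1,\infty)$, and strictly increasing on $I$. Replacing $h$ by $h\circ\d(f\times f)$ only reparameterizes $a_0$ and $a_1$, which still spell $w_0$ and $w_1$. So we may assume that $h$ is a morphism $T\R^2\to A$, covering a map $\phi:\R^2\to M$.

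\subsection{Integration on small cells}

\begin{lemma}
\label{lem:local}
There exist $\delta>0$ and arrows $F(q,p)\in G$ from $\phi(p)$ to $\phi(q)$, defined for $p,q\in I^2$ with $|q-p|<\delta$, with the following properties.
\begin{enumerate}[(a)]
\item If the distances between $p$, $q$ and $r$ are all less than $\delta$, then the product $F(r,q)F(q,p)$ is defined and equals $F(r,p)$.
\item If $p$ and $q$ lie on the same vertical side of $I^2$, then $F(q,p)$ is a unit.
\item If $\gamma$ integrates $a_\eps$ on $[\sigma,\sigma']$, where $\eps\in\{0,1\}$, then for $\tau,\tau'\in[\sigma,\sigma']$ with $|\tau'-\tau|$ small enough, the product $F((\tau',\eps),(\tau,\eps))\,\gamma(\tau)$ is defined and equals $\gamma(\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $t$ is a submersion, $Z=\{(p,g)\in\R^2\times G:\phi(p)=t(g)\}$ is a manifold. For $v\in\R^2$ put
\[ X_v(p,g)=\bigl(v,\ \d R_g(h_p(v))\bigr). \]
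This vector field is tangent to $Z$ because $\rho\circ h=\d\phi$, and it is linear in $v$. In a local frame, $X_{(1,0)}$ and $X_{(0,1)}$ are the restrictions to $Z$ of
\[ \partial_\tau+\sum a^k\,\widetilde{e}_k\qquad\text{and}\qquad \partial_\eps+\sum b^k\,\widetilde{e}_k. \]
By \eqref{eq:bracket}, their bracket at $(p,g)\in Z$ is the image under $\d R_g$ of the left-hand side of \eqref{eq:flat}, so it vanishes. Integral curves of $X_v$ are unique, since each one stays in a Hausdorff space $\R^2\times s^{-1}(y)$. Hence the time-one flows $\Psi^v$ of the $X_v$ form a local action of $\R^2$ on $Z$. For $q$ near $p$ we define $F(q,p)$ by
\[ \Psi^{q-p}(p,1_{\phi(p)})=(q,F(q,p)). \]

We claim that for $(p,g)$ near any given point of $Z$, and $v$ small,
\begin{equation}
\label{eq:flow}
\Psi^{v}(p,g)=\bigl(p+v,\ F(p+v,p)\,g\bigr).
\end{equation}
Indeed, for $\lambda\in I$ the arrow $k(\lambda)=F(p+\lambda v,p)$ is close to $1_{t(g)}$. So $k(\lambda)g$ is defined, and by \eqref{eq:right} the curve $\lambda\mapsto(p+\lambda v,k(\lambda)g)$ is an integral curve of $X_v$. It starts at $(p,g)$, which proves the claim.

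For $p,q,r$ near any given point of $I^2$, formula \eqref{eq:flow} gives
\[ (r,F(r,p))=\Psi^{r-q}\Psi^{q-p}(p,1_{\phi(p)})=\Psi^{r-q}(q,F(q,p))=(r,F(r,q)F(q,p)). \]
By compactness of $I^2$, this yields a $\delta$ for which (a) holds. Over the vertical sides $X_{(0,1)}=(\partial_\eps,0)$, which gives (b). Finally, $\tau\mapsto((\tau,\eps),\gamma(\tau))$ is an integral curve of $X_{(1,0)}$ with compact image, so (c) follows from \eqref{eq:flow}.
\end{proof}

\subsection{The snake}

Divide $I^2$ into closed rectangular cells by means of partitions
\[ 0=\tau_0<\dots<\tau_m=1,\qquad 0=\eps_0<\dots<\eps_n=1,\qquad n\text{ even}. \]
\emph{Row $j$} consists of the vertices $(\tau_i,\eps_j)$, $0\le i\le m$. A \emph{chain} is a sequence of vertices in which any two consecutive terms lie in a common cell. If three consecutive terms lie in a common cell, we may delete the middle one and obtain another chain. We call this a \emph{deletion}.

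The \emph{snake} is the chain that lists the rows $0,1,\dots,n$ in this order, the even rows from left to right and the odd rows from right to left (Figure~\ref{fig:snake}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[gray!40] (0,0) grid (4,4);
\draw[gray!40] (6,0) grid (10,4);
\draw[gray!40] (12,0) grid (16,4);
\draw[very thick,->] (0,0)--(4,0)--(4,4);
\draw[very thick,->] (6,0)--(10,0)--(10,1)--(6,1)--(6,2)--(10,2)--(10,3)--(6,3)--(6,4)--(10,4);
\draw[very thick,->] (12,0)--(12,4)--(16,4);
\node at (5,2) {$\Leftarrow$};
\node at (11,2) {$\Rightarrow$};
\end{tikzpicture}
\caption{The snake and its two reductions, for $m=n=4$.}
\label{fig:snake}
\end{figure}

\begin{lemma}
\label{lem:snake}
The snake can be reduced by deletions to each of the following chains:
\begin{enumerate}[(i)]
\item the bottom side followed by the right side;
\item the left side followed by the top side.
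\end{enumerate}
\end{lemma}

\begin{proof}
Two consecutive rows of the snake form a hairpin
\[ u_0,\dots,u_{m-1},u_m,\ v_m,v_{m-1},\dots,v_0, \]
with $v_i$ directly above $u_i$. The points $u_{m-1},u_m,v_m,v_{m-1}$ are the corners of one cell, so we may delete $u_m$ and then $v_m$. This leaves a shorter hairpin, and repeating the step leaves only $u_0,v_0$. Collapsing in this way the pairs of rows $(1,2),(3,4),\dots,(n-1,n)$ gives (i). Collapsing instead the pairs $(0,1),(2,3),\dots,(n-2,n-1)$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snake}]
Choose the grid so that the $\tau_i$ include the points of the partitions along which $w_0$ and $w_1$ are spelled. Choose it so fine that its cells have diameter less than $\delta$, and that Lemma~\ref{lem:local}(c) applies to consecutive $\tau_i$ for each of the finitely many paths $\gamma$ involved. To a chain $p_0,\dots,p_N$ we attach the word
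\[ \bigl(F(p_N,p_{N-1}),\dots,F(p_1,p_0)\bigr). \]
By Lemma~\ref{lem:local}(a), a deletion in the chain is a contraction of its word.

Let $w$ be the word of the snake. It contracts to the word of the chain (i) of Lemma~\ref{lem:snake}. The letters on the right side are units, by Lemma~\ref{lem:local}(b), so $w$ contracts further to the word of the bottom row. Now consider a letter $\gamma(\sigma')$ of $w_0$, where $\gamma$ integrates $a_0$ on $[\sigma,\sigma']=[\tau_i,\tau_j]$, and multiply the letters of the bottom row lying over this interval, starting with the first one. Since $\gamma(\tau_i)$ is a unit, Lemma~\ref{lem:local}(c) shows that the partial products are defined and equal $\gamma(\tau_{i+1}),\dots,\gamma(\tau_j)$. Hence $w$ contracts to $w_0$. The same argument with the chain (ii) shows that $w$ contracts to $w_1$.
\end{proof}

\section{Associators and monodromy}
\label{sec:main}

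In this section we recall the hypothesis of Theorem~\ref{thm:main} and prove the theorem.

\subsection{Shrunk local Lie groupoids}

The definition of a shrunk local Lie groupoid is phrased in terms of the Maurer-Cartan form, whose value at $g$ is the inverse of $\d R_g:A_{t(g)}\to T_g\,s^{-1}(s(g))$. So these maps are invertible in what follows. Every path $\gamma:I\to s^{-1}(x)$ starting at $1_x$ then integrates the $A$-path
\[ D\gamma=(\d R_\gamma)^{-1}\dot\gamma. \]
By \eqref{eq:bracket}, the Maurer-Cartan form is a Lie algebroid morphism $T(s^{-1}(x))\to A$. It therefore turns homotopies of such paths, with fixed ends, into $A$-homotopies. Paths and homotopies inside $G_x$ give $\g_x$-paths and $\g_x$-homotopies. When $G_x$ is 1-connected, we obtain the natural map
\[ j_x:G_x\to\G(\g_x),\qquad j_x(g)=[D\gamma], \]
where $\gamma$ is any path in $G_x$ from $1_x$ to $g$.

In \cite[Section 6]{FM} one also fixes a Riemannian metric on $M$, fillings of small geodesic triangles, and an $A$-connection, whose exponential map $\exp$ identifies a neighborhood of the zero section of $A$ with a neighborhood of the units. For $g=\exp(\xi)$, one takes the $A$-path $D\gamma$ of the ray $\gamma(\tau)=\exp(\tau\xi)$, and moves it by an $A$-homotopy to an $A$-path $P(g)$ lying over a geodesic. Then $G$ is called \emph{shrunk} if:
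\begin{enumerate}[(1)]
\item each $G_x$ is 1-connected;
\item each $j_x$ is injective;
\item this construction of $P(g)$ applies to every $g\in G$;
\item for $(g,h)\in\U$, the geodesic triangle with vertices $s(h),t(h),t(g)$ is one of those with a chosen filling;
\item an $A$-homotopy over this filling which starts at $P(h)$ followed by $P(g)$ ends at $P(gh)$, up to an $A$-homotopy over a null-homotopic sphere.
\end{enumerate}

Conditions (1) and (2) give the identification used in the statement of Theorem~\ref{thm:main}. From the others we retain only the following.

\begin{lemma}
\label{lem:Phi}
If $G$ is shrunk, there is a map $\Phi:G\to\G(A)$ such that
\begin{enumerate}[(i)]
\item $\Phi(\gamma(1))=[D\gamma]$ for every path $\gamma$ in a source fiber starting at its unit;
\item $\Phi(gh)=\Phi(g)\Phi(h)$ for all $(g,h)\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (3), the rays contract each source fiber to its unit. So the source fibers are 1-connected and (i) defines $\Phi$. Taking $\gamma$ to be a ray, we get $\Phi(g)=[P(g)]$. By (5), $P(gh)$ is $A$-homotopic to $P(h)$ followed by $P(g)$, which is (ii).
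\end{proof}

We extend $\Phi$ to words by $\Phi(g_k,\dots,g_1)=\Phi(g_k)\cdots\Phi(g_1)$. By (ii), this value is unchanged by contractions.

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in G_x$ and let $\gamma$ be a path in $G_x$ from $1_x$ to $g$. By Section~\ref{ss:paths}, $j_x(g)$ belongs to $\Mon_x(A)$ if and only if $D\gamma$ is $A$-homotopic to $0_x$.

Suppose that $g$ is an associator, so that some word $w$ contracts both to $(g)$ and to $(1_x)$. Then in $\G(A)$ we have
\[ [D\gamma]=\Phi(g)=\Phi(w)=\Phi(1_x)=[0_x]. \]

Conversely, suppose that $D\gamma$ is $A$-homotopic to $0_x$. The first of these paths spells $(g)$ and the second spells $(1_x)$. By Theorem~\ref{thm:snake}, some word contracts to both, so $g$ is an associator.
\end{proof}

\begin{remark}
The converse direction used neither $\Phi$ nor the injectivity of $j_x$. Thus $j_x^{-1}(\Mon_x(A))\subset\Assoc_x(G)$ whenever $j_x$ is defined. Neither direction used that $G$ is transitive, or that its products are connected to the axes in the sense of \cite{FM}.
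\end{remark}

\subsection{The associative completion}

The \emph{associative completion} $\AsCo(G)$ is the set of words modulo the equivalence relation generated by contractions, with concatenation as its product. In \cite[Section 7]{FM} it is compared with $\G(A)$ by means of simplicial homotopy groups. At the level of abstract groupoids, the comparison is also a consequence of Theorem~\ref{thm:snake}. We do not discuss topologies here.

\begin{corollary}
Let $G$ be shrunk. Two words have the same value under $\Phi$ if and only if some word contracts to both. Moreover, $\Phi$ induces an isomorphism of groupoids $\AsCo(G)\to\G(A)$.
\end{corollary}

\begin{proof}
If $a$ spells $w$, then $[a]$ is the product of the classes of its pieces, so $[a]=\Phi(w)$ by Lemma~\ref{lem:Phi}(i). Every word is spelled by some $A$-path: join each letter to the unit of its source fiber by a path $\gamma$ that is constant near its ends, and concatenate the paths $D\gamma$. So two words with the same value are spelled by $A$-homotopic paths, and Theorem~\ref{thm:snake} gives a word contracting to both. The converse holds because contractions preserve $\Phi$.

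It follows that $\Phi$ induces an injective multiplicative map $\AsCo(G)\to\G(A)$. This map is onto, because every $A$-path spells some word, by local existence for the equation $\dot\gamma=\d R_\gamma(a)$ and compactness of $I$.
\end{proof}

\end{document}
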